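\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\J}{\boldsymbol{J}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}

\title{A short proof of the nonexistence of\\ almost Moore digraphs with self-repeats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A diregular digraph of degree $d>1$ and diameter $k>1$ is called almost Moore when it has $d+d^2+\cdots+d^k$ vertices. Messegu\'e, Miret and Sillasen ruled out such digraphs with self-repeats for odd $k\geq 2(d-1)$ and for even $k\geq 2(d-1)^2$. Their theorem also follows from the recent proof of the cyclotomic conjecture by Kaur and Kumar.

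In this paper we give a short proof, using only elementary linear algebra, which covers all $d>1$ and $k\geq 4$ at once. A self-repeat yields an almost Moore subdigraph whose permutation of repeats has order smaller than its degree. Averaging the adjacency matrix over this permutation, we obtain a nonnegative matrix whose rank is bounded above by means of its traces and below by its sparsity. The two bounds are incompatible.
\end{abstract}

\section{Introduction}

A digraph of maximum out-degree $d$ and diameter $k$ has at most $1+d+\cdots+d^k$ vertices. For $d,k>1$ this Moore bound is never attained, as was shown by Plesn\'{\i}k and Zn\'am \cite{PZ74} and by Bridges and Toueg \cite{BT80}. The next case in the degree/diameter problem (see the survey \cite{MS05}) is that of the digraphs with one vertex fewer, known as almost Moore digraphs or $(d,k)$-digraphs. They are always diregular \cite{MGSS00}. For $k=2$ they exist in every degree \cite{FAY83} and were classified by Gimbert \cite{G01}, whereas Conde et al.\ \cite{CGGMM08,CGGMM13} excluded $k=3$ and $k=4$.

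Concerning $(d,k)$-digraphs with self-repeats, Bos\'ak \cite{B78} settled the case in which every vertex is a self-repeat, and L\'opez et al.\ \cite{LMM23} the degrees $4$ and $5$. Messegu\'e, Miret and Sillasen \cite{MMS26} then proved that, for $d\geq 6$, there are none with odd $k\geq 2(d-1)$ or with even $k\geq 2(d-1)^2$. Their proof combines a case analysis of certain subdigraphs, a theorem on the orders of vertices from \cite{BCM08}, Ramanujan sums and Bertrand's postulate.

A different route goes through Gimbert's cyclotomic conjecture \cite{G99}, which describes the factorization over $\mathbb Q$ of the polynomials $\Phi_n(1+x+\cdots+x^k)$. Conde et al.\ \cite{CGGMM14} deduced from it that no $(d,k)$-digraph with $k>2$ exists, with or without self-repeats. In a recent preprint, Kaur and Kumar \cite{KK26} prove the conjecture by an irreducibility argument over cyclotomic fields.

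In this paper, we show directly from the definition that $(d,k)$-digraphs with self-repeats do not exist for $k\geq 4$. This contains the main theorem of \cite{MMS26}, and the proof needs no irreducibility result, no facts about primes and no computation. In Section~\ref{sec:sub} we reduce to the case in which the permutation of repeats has order less than $d$, and in Section~\ref{sec:matrix} we exclude that case by estimating the rank of one matrix in two ways.

Several of the ideas come from earlier work. The reduction is a variant of the one in \cite{MMS26}, which builds on Sillasen's study of fixed vertices \cite{S15}. We prove it by the classical device of reading regularity from two commuting matrices (compare \cite{HM65}). Summing over the powers of the permutation matrix also appears in \cite{MMS26}. The matrix we obtain is essentially the quotient by the orbits, whose nonnegative trace was used by Filipovski et al.\ \cite{FMMT25} to bound the number of orbits in digraphs of excess one. Comparing two traces by complex conjugation goes back to \cite{BT80}. As far as we know, the comparison of the two rank bounds is new, and it is this step that removes the number theory.

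\section{Almost Moore digraphs}

Digraphs are finite and have neither loops nor multiple arcs. We regard a walk as its sequence of vertices, and we allow walks of length $0$. The out-degree and in-degree of a vertex $u$ in a digraph $H$ are written $d^+_H(u)$ and $d^-_H(u)$, and $H$ is \emph{diregular} of degree $d$ if all these numbers equal $d$. As in \cite{MMS26}, a \emph{$(d,k)$-digraph} is a diregular digraph of degree $d>1$ and diameter $k>1$ on
$$
N=d+d^2+\cdots+d^k
$$
vertices. We recall the few standard facts we need, together with their proofs.

Let $\A$ be the adjacency matrix of a $(d,k)$-digraph $G$ and let $\J$ be the all-one matrix. The entries of $\I+\A+\cdots+\A^k$ count the walks of length at most $k$. They are positive integers, and they add up to $N+1$ in each row and in each column. Hence
\begin{equation}
\label{eq:basic}
\I+\A+\cdots+\A^k=\J+\PP
\end{equation}
for a permutation matrix $\PP$. Let $r$ be the permutation of $V(G)$ such that the ones of $\PP$ are in the positions $(u,r(u))$. Thus there are two walks of length at most $k$ from $u$ to its \emph{repeat} $r(u)$, and just one from $u$ to any vertex other than $r(u)$. A fixed point of $r$ is a \emph{self-repeat}, and $\ord_r(u)$ denotes the size of the orbit of $u$ under $r$.

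Since $\A\J=\J\A=d\J$, equation (\ref{eq:basic}) shows that $\PP$ commutes with $\A$, that is, $r$ is an automorphism of $G$. Note also that for $k\geq 4$ there is no cycle of length $2$ in $G$. Indeed, a vertex on such a cycle would be joined to itself by three walks, of lengths $0$, $2$ and $4$.

\section{The subdigraph fixed by a power of $r$}
\label{sec:sub}

The aim of this section is to pass to a $(d',k)$-digraph whose permutation of repeats has small order. It is the only place where a self-repeat is used.

\begin{proposition}
\label{prop:sub}
Every $(d,k)$-digraph $G$ with self-repeats and $k\geq 4$ contains a $(d',k)$-digraph $H$ whose permutation of repeats has order at most $d'-1$.
\end{proposition}

\begin{proof}
Let $v$ be a self-repeat. There is exactly one walk from $v$ to $v$ of length between $1$ and $k$. Therefore $r$ fixes this walk, and in particular its second vertex $v_1$. Choose an out-neighbour $v_2\neq v_1$ of $v$, put $m=\ord_r(v_2)$, and let $H$ be the subdigraph induced by the vertices fixed by $r^m$. Then $r$ restricts to an automorphism of $H$. The vertex $v_1$ and the $m$ vertices in the orbit of $v_2$ are distinct out-neighbours of $v$ in $H$, so
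\begin{equation}
\label{eq:degree}
d^+_H(v)\geq m+1.
\end{equation}

Given two vertices of $H$, the automorphism $r^m$ permutes the walks of $G$ of length at most $k$ from the first to the second, and the walks it fixes are precisely those lying in $H$. If there is only one walk, it is fixed. If there are two, either both are fixed or neither is. Hence, if $\B=(b_{u,w})$ is the adjacency matrix of $H$, there are signs $\varepsilon(u)\in\{1,-1\}$ such that the entries of $\T=\I+\B+\cdots+\B^k$ are given, for $u,w\in V(H)$, by
\begin{equation}
\label{eq:T}
t_{u,r(w)}=
\begin{cases}
1+\varepsilon(u) & \text{if } w=u,\\
1 & \text{if } w\neq u.
\end{cases}
\end{equation}
The $(u,r(w))$ entry of $\B\T$ is $\sum_z b_{u,z}\,t_{z,r(w)}$, and that of $\T\B$ is $\sum_z t_{u,r(z)}\,b_{r(z),r(w)}=\sum_z t_{u,r(z)}\,b_{z,w}$. Since $\B\T=\T\B$, we get
\begin{equation}
\label{eq:commute}
d^+_H(u)+\varepsilon(w)\,b_{u,w}=d^-_H(w)+\varepsilon(u)\,b_{u,w}
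\qquad\text{for all } u,w\in V(H).
\end{equation}

Taking $w=u$ gives $d^+_H(u)=d^-_H(u)$. As there are no cycles of length $2$, any two vertices of $H$ can be named $u,w$ so that $b_{u,w}=0$, and then (\ref{eq:commute}) says that their degrees agree. Thus $H$ is diregular, of degree $d'\geq m+1\geq 2$ by (\ref{eq:degree}).

Now (\ref{eq:commute}) reduces to $\varepsilon(u)=\varepsilon(w)$ for every arc $(u,w)$ of $H$. We have $\varepsilon(v)=1$, because the walk of length $0$ from $v$ to $r(v)=v$ lies in $H$. By (\ref{eq:T}), every other vertex of $H$ is reached from $v$ by a walk in $H$. So all the signs equal $1$.

It follows that $\T$ has positive entries and row sums $|V(H)|+1$. By diregularity these sums are also $1+d'+\cdots+d'^k$. Hence $H$ has order $d'+\cdots+d'^k$ and diameter at most $k$, and in fact exactly $k$, since its order exceeds $1+d'+\cdots+d'^{k-1}$. Thus $H$ is a $(d',k)$-digraph. By (\ref{eq:T}) its permutation of repeats is the restriction of $r$, which has order $m\leq d'-1$.
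\end{proof}

\section{Matrix approach}
\label{sec:matrix}

When $\PP=\I$, equation (\ref{eq:basic}) becomes $\A+\cdots+\A^k=\J$, the case studied by Bos\'ak \cite{B78}. We first show that the nonnegative real solutions of this equation have small rank.

\begin{lemma}
\label{lem:rank}
Let $d,k>1$ be integers and let $\M$ be a square matrix with nonnegative real entries such that $\M\J=d\J$ and $\M+\M^2+\cdots+\M^k=\J$. Then
$$
\rank\M\leq (1+d+\cdots+d^{k-2})+d.
$$
\end{lemma}

\begin{proof}
The matrix $\M$ is annihilated by the polynomial $(x-d)\,x\,(1+x+\cdots+x^{k-1})$, whose roots are distinct, so it is diagonalizable over $\mathbb C$. Its eigenvalue $d$ is simple, since $\M z=dz$ implies $\J z=(d+\cdots+d^k)z$, which forces the vector $z$ to be constant. Let $\lambda_1,\ldots,\lambda_s$ be the remaining nonzero eigenvalues, listed with multiplicity. Then $\rank\M=s+1$ and
\begin{equation}
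\label{eq:roots}
1+\lambda_h+\cdots+\lambda_h^{k-1}=0,\qquad 1\leq h\leq s.
\end{equation}
Because $\M$ is nonnegative, the power sums $S_\ell=\sum_{h=1}^s\lambda_h^\ell$ are real and satisfy
$$
S_\ell=\Tr(\M^\ell)-d^\ell\geq -d^\ell,\qquad \ell\geq 1.
$$
Moreover, each $\lambda_h$ is a $k$th root of unity, so $\lambda_h^{k-1}=\overline{\lambda_h}$ and $S_{k-1}=\overline{S_1}=S_1\geq -d$. Adding the equations (\ref{eq:roots}), we conclude that
\[
s=-(S_1+\cdots+S_{k-2})-S_{k-1}\leq (d+\cdots+d^{k-2})+d. \qedhere
\]
\end{proof}

Every $(d,k)$-digraph provides such a matrix by averaging, and this matrix is sparse when $r$ has small order.

\begin{proposition}
\label{prop:order}
The permutation of repeats of a $(d,k)$-digraph with $k\geq 4$ has order at least $d$.
\end{proposition}

\begin{proof}
Assume that $\PP^m=\I$ with $1\leq m\leq d-1$, and define
$$
\E=\frac{1}{m}\left(\I+\PP+\cdots+\PP^{m-1}\right),\qquad \M=\A\E.
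$$
The matrix $\E$ commutes with $\A$ and satisfies $\E^2=\PP\E=\E$ and $\E\J=\J\E=\J$. Thus $\M$ is nonnegative, $\M\J=d\J$ and, by (\ref{eq:basic}),
$$
\M+\cdots+\M^k=(\A+\cdots+\A^k)\E=(\J+\PP-\I)\E=\J.
$$

No column of $\M$ is zero, because $(\I+\M+\cdots+\M^{k-1})\M=\J$. So, if we choose $\rank\M$ rows spanning the row space, each of the $N$ columns has a nonzero entry in one of these rows. On the other hand, a row of $\M$ has at most $dm\leq d(d-1)$ nonzero entries, since a row of each $\A\PP^j$ has exactly $d$. Therefore $N\leq d(d-1)\rank\M$, and Lemma~\ref{lem:rank} gives
$$
N\leq d(d-1)\left(\frac{d^{k-1}-1}{d-1}+d\right)=d^k-d+d^3-d^2<d^k+d^3.
$$
This is a contradiction, as for $k\geq 4$ the powers $d^3$ and $d^k$ are two different terms of the sum $N=d+d^2+\cdots+d^k$.
\end{proof}

\section{Nonexistence of $(d,k)$-digraphs with self-repeats}

Putting the two propositions together, we reach the main result.

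\begin{theorem}
\label{thm:main}
For $d>1$ and $k\geq 4$, no $(d,k)$-digraph with self-repeats exists.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sub}, such a digraph would contain a $(d',k)$-digraph whose permutation of repeats has order at most $d'-1$. By Proposition~\ref{prop:order}, that order is at least $d'$.
\end{proof}

In particular we recover the main theorem of \cite{MMS26}, whose hypotheses force $k\geq 11$.

\begin{corollary}[Messegu\'e, Miret and Sillasen]
Let $d\geq 6$. If $k$ is odd and $k\geq 2(d-1)$, or if $k$ is even and $k\geq 2(d-1)^2$, then no $(d,k)$-digraph with self-repeats exists.
\end{corollary}

Finally, we comment on the remaining values. Together with the case $k=3$, settled in \cite{CGGMM08}, Theorem~\ref{thm:main} excludes self-repeats for all $d>1$ and $k>2$. This includes the degrees $6\leq d\leq 12$, which in \cite{MMS26} required factoring polynomials by computer. Our argument does not exclude $(d,k)$-digraphs without self-repeats, to which Proposition~\ref{prop:sub} does not apply; for these we refer to \cite{CGGMM14,KK26}.

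\end{document}
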